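\documentclass[letterpaper,reqno,11pt]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BZ}{\mathbf{Z}}
\newcommand{\pts}{\mathcal P}
\newcommand{\lines}{\mathcal L}
\newcommand{\inc}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fP}{\mathfrak P}
\newcommand{\ord}[1]{^{\langle #1\rangle}}

\begin{document}

\title{Rich lines in $\CC^d$ and varieties of bounded degree}
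\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We remove the $\epsilon$ from Zahl's theorem on $r$--rich lines in $\CC^d$, and we prove that a set with many rich lines has optimally many points on some variety of bounded degree. The latter statement is the conjecture of Dvir and Gopi with varieties in place of flats. With flats, we show that the conjecture is true for $d\leq 3$ and false for $d\geq 4$. The proof also gives an incidence bound of Guth--Katz type in $\CC^d$ for every $d$, with no loss in the exponents.
\end{abstract}

\section{Introduction}
This paper gives a sharp form of the results of Dvir and Gopi \cite{DG}, Hablicsek and Scherr \cite{HS}, and Zahl \cite{Zahl} on rich lines in high dimensions. Throughout, $d\geq 2$. For a finite set $\pts\subset\CC^d$ and an integer $r\geq 2$, write $\lines_r(\pts)$ for the set of lines containing $r$ or more points of $\pts$. A $d$--dimensional grid with $n\geq r^d$ points has about $n^2/r^{d+1}$ such lines, and one expects that a set with many more must be partly lower dimensional. The first result of this kind for arbitrary sets in all dimensions is the following.

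\begin{theorem}[Dvir, Gopi]\label{DGThm}
There are $c_d,C_d>0$ with this property. If $\pts\subset\CC^d$ has $n$ points, $\alpha\geq1$, and $|\lines_r(\pts)|\geq C_d\alpha n^2/r^d$, then some $(d-1)$--flat contains at least $c_d\alpha n/r^{d-2}$ points of $\pts$.
\end{theorem}

The same paper proposes a statement with the threshold suggested by the grid.

\begin{conjecture}[Dvir, Gopi]\label{DGConj}
There are $c_d,C_d>0$ with this property. If $\pts\subset\CC^d$ has $n$ points and
\[
|\lines_r(\pts)|\geq C_d\Big(\frac{n^2}{r^{d+1}}+\frac nr\Big),
\]
then for some $1<t<d$ there is a $t$--flat containing at least $c_dn/r^{d-t}$ points of $\pts$.
\end{conjecture}

For $\pts\subset\RR^d$, Hablicsek and Scherr \cite{HS} used polynomial partitioning to reach the threshold $C_dn^2/r^{d+1}$. Their conclusion, a $(d-1)$--flat with $c_dn/r^{d-1}$ points, is weaker than the conjectured one. Zahl \cite{Zahl} carried their argument to complex space at the cost of a factor $n^\epsilon$.

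\begin{theorem}[Zahl]\label{ZThm}
For each $\epsilon>0$ there are $c_{d,\epsilon},C_{d,\epsilon}>0$ with this property. If $\pts\subset\CC^d$ has $n$ points, $\alpha\geq1$, and $|\lines_r(\pts)|>C_{d,\epsilon}\alpha n^{2+\epsilon}/r^{d+1}$, then some $(d-1)$--flat contains at least $c_{d,\epsilon}\alpha n^{1+\epsilon}/r^{d-1}$ points of $\pts$.
\end{theorem}

We will prove Theorem \ref{ZThm} with $\epsilon=0$. We will then obtain the full number of points predicted by Conjecture \ref{DGConj}, on a $t$--dimensional variety whose degree is bounded in terms of $t$. Polynomial partitioning is not used.

\subsection{Related incidence theorems}
For $d=2$, Conjecture \ref{DGConj} is the complex Szemer\'edi--Trotter theorem of T\'oth \cite{Toth} and Zahl \cite{ZahlST}. In $\RR^3$ it follows from the incidence bound of Guth and Katz \cite{GK}, as noted in \cite{DG}. Sharir and Solomon \cite{SS} proved an analogue of that bound in $\RR^4$. Their result loses a factor $2^{c\sqrt{\log n}}$ in part of the range, and it involves quadrics as well as flats. Solomon and Zhang \cite{SoZ} showed that the quadrics cannot be omitted. In $\RR^d$, Sharir, Sheffer, and Solomon \cite{SSS} gave bounds with an $\epsilon$ loss, in terms of varieties whose degree depends on $\epsilon$. Walsh \cite{Walsh} proved sharp estimates in all dimensions, in which concentration is measured over varieties of every degree. His method was recently extended by Tidor, Yu, and Zakharov \cite{TYZ}.

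In $\CC^3$, Sheffer and Zahl \cite{ShZ} obtained a version of the Guth--Katz bound with an $\epsilon$ loss. In 2026 Lewko \cite{Lewko} found an algebraic proof of a Szemer\'edi--Trotter theorem over arbitrary fields. Building on it, Pham, Shen, Tran, and Xue \cite{PSTX} showed that $\ell$ lines in $\CC^3$, with at most $q$ in any plane, have $O((\ell^{3/2}+\ell q)/k^2+\ell/k)$ points of multiplicity at least $k\geq3$. This agrees with the real bound when $q=O(\ell^{1/2})$; in general the real bound has $\ell q/k^3$ in place of $\ell q/k^2$. The results of \cite{Lewko,PSTX} also apply in positive characteristic, which we do not treat.

\subsection{Statement of the theorems}
\begin{theorem}\label{flatThm}
Let $\pts\subset\CC^d$ have $n$ points, let $r\geq2$, and let $\alpha\geq1$. If
\begin{equation}\label{flatHyp}
|\lines_r(\pts)|>4\cdot 8^d\,d!\cdot\alpha\cdot\frac{n^2}{r^{d+1}},
\end{equation}
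then some $(d-1)$--flat contains at least $r^2|\lines_r(\pts)|/(4n)\geq\alpha n/r^{d-1}$ points of $\pts$.
\end{theorem}

Replacing $\alpha$ by $\alpha n^\epsilon$ gives Theorem \ref{ZThm}, and replacing it by $\alpha r$ gives Theorem \ref{DGThm}. For the main result, put
\[
\delta_2=1,\qquad\delta_3=2,\qquad\delta_t=(t+1)^{t+1}\quad(t\geq4).
\]

\begin{theorem}\label{mainThm}
For each $d$ there is a constant $C_d$ with this property. Let $\pts\subset\CC^d$ have $n\geq 1$ points, let $r\geq2$, and let $\alpha\geq1$. If
\begin{equation}\label{mainHyp}
|\lines_r(\pts)|\geq C_d\Big(\alpha\cdot\frac{n^2}{r^{d+1}}+\frac nr\Big),
\end{equation}
then for some $1<t<d$ there is an irreducible $t$--dimensional variety of degree at most $\delta_t$ containing at least $\alpha n/r^{d-t}$ points of $\pts$.
\end{theorem}

Apart from the constants $C_d$ and $\delta_t$, this is best possible. The $d$--dimensional grid shows that the threshold $n^2/r^{d+1}$ cannot be lowered. For $1<t<d$, the grid $\{1,\ldots,a\}^t\times\{0\}^{d-t}$ with $r$ and $a/r$ large satisfies \eqref{mainHyp} with $\alpha$ comparable to $r^{d-t}$. It shows that no value of $t$ can be left out, and that the number of points in the conclusion has the right order.

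The same proof bounds incidences in terms of the concentration of the lines.

\begin{theorem}\label{incThm}
Let $\pts$ be a set of $n$ points and $\lines$ a set of $\ell$ lines in $\CC^d$. For $1<t<d$, suppose that every irreducible $t$--dimensional variety of degree at most $\delta_t$ contains at most $q_t$ lines of $\lines$. Then the number of incidences satisfies
\[
I(\pts,\lines)=O_d\Big(n^{\frac2{d+1}}\ell^{\frac d{d+1}}+\sum_{t=2}^{d-1}n^{\frac2{t+1}}\ell^{\frac{t-1}{t+1}}q_t^{\frac1{t+1}}+n+\ell\Big).
\]
\end{theorem}

For $d=3$ this is the Guth--Katz incidence bound over $\CC$, including the sharp term for planes. For $d=4$ it is the Sharir--Solomon bound over $\CC$, without the factor $2^{c\sqrt{\log n}}$.

We can now decide Conjecture \ref{DGConj} as it was stated. For $d=4$ the example below is essentially the configuration of Solomon and Zhang \cite{SoZ}.

\begin{corollary}
Conjecture \ref{DGConj} is true for $d\leq3$ and false for every $d\geq4$.
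\end{corollary}
\begin{proof}
The first assertion follows from Theorem \ref{mainThm}, since $\delta_2=1$. Let $d\geq4$; implied constants will depend only on $d$. For a large integer $m$, put $h=2m^2$, $r=h^{d-1}$, and $a=rh$. Let $q(x)=x_1^2+\cdots+x_{d-2}^2-x_{d-1}^2$ and
\[
\pts=\{(x,q(x))\colon x\in\ZZ^{d-1},\ \|x\|_\infty\leq2a\}.
\]
Then $n\asymp a^{d-1}=r^d$, so $n^2/r^{d+1}\asymp n/r$.

The vectors $u_j=(2j,j^2-1,0,\ldots,0,j^2+1)$ with $m/2<j\leq m$ are pairwise non-parallel, and $q(u_j)=0$. Hence each line $x+\RR u_j$ lifts to a line in the graph of $q$. If $x\in\ZZ^{d-1}$ and $\|x\|_\infty\leq a$, this line is $r$--rich, because $\|u_j\|_\infty\leq h$. It has $O(r)$ points of $\pts$, because $\|u_j\|_\infty\geq h/8$ and the entries of $u_j$ have greatest common divisor at most $2$. Thus $|\lines_r(\pts)|\gtrsim mn/r$.

Let $1<t<d$. The real points of a complex $t$--flat, if there are any, form a real flat $\Pi$ of dimension at most $t$. Let $\Pi'$ be its projection to the first $d-1$ coordinates. If $\dim\Pi'<t$, then $|\pts\cap\Pi|=O(a^{t-1})$. Otherwise $\Pi$ is the graph of an affine function $\lambda$ on $\Pi'$. The form $q$ vanishes on no two-dimensional real subspace, so $q-\lambda$ is a non-zero polynomial on $\Pi'$. Parametrizing $\Pi'$ by $t$ of the coordinates and using the Schwartz--Zippel lemma, we again get $|\pts\cap\Pi|=O(a^{t-1})$. On the other hand $n/r^{d-t}\asymp a^{t-1}h^{d-t}$. Letting $m\to\infty$ disproves the conjecture.
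\end{proof}

\subsection{Initial reductions}
A \emph{configuration} is a finite non-empty set $\inc$ of pairs $(p,L)$, where $L$ is a line and $p\in L$. Its points and lines are those that occur in some pair; they form sets $\pts(\inc)$ and $\lines(\inc)$. For real $k,r>0$, we call $\inc$ \emph{$(k,r)$--rich} if each of its points occurs in at least $k$ pairs and each of its lines occurs in at least $r$ pairs. Theorems \ref{mainThm} and \ref{incThm} both follow from the next lemma.

\begin{lemma}\label{mainLem}
For each $d$ there is $c>0$ with this property. Let $\inc$ be a $(k,r)$--rich configuration in $\CC^d$ with $k,r\geq1/c$. Then for some $2\leq t\leq d$ there is an irreducible $t$--dimensional variety of degree at most $\delta_t$ that contains at least $ckr^t$ points and at least $ck^2r^{t-1}$ lines of $\inc$.
\end{lemma}

To deduce Theorem \ref{mainThm}, write $\ell=|\lines_r(\pts)|$ and $k=r\ell/(2n)$. There are at least $r\ell=kn+(r/2)\ell$ incidences between $\pts$ and $\lines_r(\pts)$. By the usual pruning argument (Lemma \ref{refine}(a) below), they include a $(k,r/2)$--rich configuration. Since $\ell\leq n^2$, hypothesis \eqref{mainHyp} gives $r^{d+1}\geq C_d$, and it also gives $k\geq C_d/2$. So Lemma \ref{mainLem} applies if $C_d$ is large. The variety it provides contains at least
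\[
ck(r/2)^t\geq 2^{-d-1}cC_d\cdot\alpha\cdot\frac n{r^{d-t}}
\]
points of $\pts$. For large $C_d$ this is more than $\alpha n/r^{d-t}$, which in particular excludes $t=d$.

To deduce Theorem \ref{incThm}, write $I=I(\pts,\lines)$, $k=I/(2n)$, and $r=I/(2\ell)$. If $k$ or $r$ is less than $1/c$, then $I=O_d(n+\ell)$. Otherwise we prune to a $(k,r)$--rich configuration and apply Lemma \ref{mainLem}. With $q_d=\ell$, we get
\[
q_t\geq ck^2r^{t-1}=\frac{c\,I^{t+1}}{2^{t+1}n^2\ell^{t-1}}
\]
for some $2\leq t\leq d$, and the theorem follows.

\subsection{Main proof ideas}
The first ingredient is a rank bound. In a $(k,r)$--rich configuration with $n$ points, the polynomials of degree at most $r/4$ restrict to a space of functions of dimension $O(n/k)$. The idea of bounding this dimension by the design matrix method of \cite{BDWY,DSW} is due to Dvir and Gopi, whose estimate is larger by a factor of $r$. We save this factor by encoding all the linear relations on a line in a single orthogonal projection. The projections are balanced using a log-determinant potential, as in Barthe's work \cite{Barthe}; related scaling arguments for incidence problems appear in \cite{DGOS,KL}. It follows that if $n$ is much smaller than $kr^d$, then the points lie on a hypersurface of degree much smaller than $r$. This is enough for Theorem \ref{flatThm}.

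The second ingredient replaces that hypersurface by one of degree at most $d^d$. In three dimensions, such arguments rest on the theory of flat points and doubly ruled surfaces \cite{GK,GZ}. Our substitute is the principle that the points of a variety which can be reached from a general point by chains of general lines lie in a hypersurface of bounded degree. We prove it by following orders of vanishing along the chains. This idea comes from degree bounds for Fano varieties \cite{Nadel}, and the device of differentiating a family of polynomials in its parameters is familiar from \cite{EKL}. We state the principle for differential fields. A compactness argument then shows that boundedly many derivatives suffice to apply it. Because of this step, we get no explicit constants in Theorems \ref{mainThm} and \ref{incThm}.

Lemma \ref{mainLem} is proved by using the two ingredients repeatedly. In each round we either find enough points and lines, or we pass to a variety of smaller dimension.

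\section{Preliminaries}
\subsection{Refining a configuration}
We regard a configuration as the edge set of a bipartite graph on its points and lines, and call it \emph{connected} if this graph is connected.

\begin{lemma}\label{refine}
Let $\inc$ be a configuration.
\begin{enumerate}
\item[(a)] If $|\inc|\geq k|\pts(\inc)|+r|\lines(\inc)|$, then $\inc$ contains a connected $(k,r)$--rich configuration.
\item[(b)] If $\inc$ is $(k,r)$--rich and $\theta>0$, then every subset of size at least $\theta|\inc|$ contains a connected $(\theta k/2,\theta r/2)$--rich configuration.
\item[(c)] If $\inc$ is $(k,r)$--rich and its points are colored with $N$ colors, then $\inc$ contains a connected $(\frac k{2N},\frac r{2N})$--rich configuration whose points all have the same color.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), repeatedly delete a point of degree less than $k$ or a line of degree less than $r$. Fewer than $|\inc|$ pairs are removed, and any component of what remains will do. Part (b) follows from (a), since $|\inc|\geq k|\pts(\inc)|$ and $|\inc|\geq r|\lines(\inc)|$. For (c), apply (b) to the color that occurs in the most pairs.
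\end{proof}

\subsection{Complex varieties}\label{varSec}
We write $\BZ(g)$ for the complex zero set of a polynomial $g$. A general reference for the following facts is \cite{Harris}. Let $W\subset\CC^d$ be irreducible, of dimension $t$ and degree $D$. By B\'ezout's theorem, a line with more than $D$ points on $W$ lies in $W$. If $g$ does not vanish identically on $W$, then the components of $W\cap\BZ(g)$ have dimension $t-1$, and their degrees sum to at most $D\deg g$.

A generic linear map to $\CC^t$ sends $W$ onto $\CC^t$. If $t<d$, a generic linear map to $\CC^{t+1}$ sends $W$ onto an irreducible hypersurface of degree $D$. When $t\geq2$, these maps send the points and lines of a given configuration to distinct points and distinct lines. The image is then a configuration with the same graph.

The next classical result is needed only to get the value $\delta_3=2$. It plays a similar role in \cite{SS}.

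\begin{theorem}[Severi, Segre; see \cite{Rogora}]\label{SegreThm}
Let $W\subset\CC^4$ be an irreducible hypersurface of degree at least three. If a general point of $W$ lies on infinitely many lines contained in $W$, then a general point of $W$ lies on a two-flat contained in $W$.
\end{theorem}

\subsection{Derivations}
Let $F\subset K$ be fields of characteristic zero. Every derivation of $F$ extends to $K$, and the extension is unique if $K/F$ is algebraic. An element of $K$ that is killed by all derivations of $K$ vanishing on $F$ is algebraic over $F$. We call an ideal $\fa$ of a ring \emph{$\xi$--stable} if $\xi\fa\subset\fa$. The following lemma is standard.

\begin{lemma}\label{primeLem}
Let $\xi$ be a derivation of a commutative $\QQ$--algebra $A$, and let $\fp\subset A$ be a prime ideal. Then
\[
\fp_\xi=\{g\in A\colon\xi^ig\in\fp\ \text{for all}\ i\geq0\}
\]
is a prime ideal contained in $\fp$, and it equals $\fp$ exactly when $\fp$ is $\xi$--stable. Every minimal prime over a $\xi$--stable ideal is $\xi$--stable.
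\end{lemma}
\begin{proof}
The set $\fp_\xi$ is the kernel of the ring homomorphism $g\mapsto\sum_i(\xi^ig)s^i/i!$ from $A$ to the domain $(A/\fp)[[s]]$, so it is prime. By its definition it is the largest $\xi$--stable ideal inside $\fp$. This gives the other assertions.
\end{proof}

\section{Proof of Lemma \ref{mainLem}, Step 1: A rank bound}
\begin{lemma}\label{rankLem}
Let $\inc$ be a $(k,r)$--rich configuration in $\CC^d$, with point set $\pts$ and line set $\lines$. Let $E\geq0$ be an integer with $2(E+1)<r$. Let $H$ be the dimension of the space of functions on $\pts$ given by polynomials of degree at most $E$. Then
\[
H\leq\frac{2|\pts|}k\qquad\text{and}\qquad H\leq\frac{4(E+1)|\lines|}{k^2}.
\]
\end{lemma}
\begin{proof}
Put $m=E+1$. For $L\in\lines$ let $\pts_L=\{p\colon(p,L)\in\inc\}$, and for $p\in\pts$ let $k_p\geq k$ be the number of pairs containing $p$. Choose an affine coordinate $s$ on $L$. Let $V_L$ be the Vandermonde matrix with rows $(1,s(p),\ldots,s(p)^E)$, $p\in\pts_L$. For $y\in\RR^\pts$, let $V_L(y)$ be the result of multiplying row $p$ by $e^{y_p/2}$, and put
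\[
G_L=V_L(y)^*V_L(y),\qquad \Pi_L=V_L(y)\,G_L^{-1}\,V_L(y)^*.
\]
Thus $\Pi_L$ is the orthogonal projection of $\CC^{\pts_L}$ onto the column space of $V_L(y)$, and it has trace $m$. We extend it by zeros to a $\pts\times\pts$ matrix.

We first choose $y$. By the Cauchy--Binet formula,
\[
\det G_L=\sum_{S\subset\pts_L,\ |S|=m}|\det V_{L,S}|^2\exp\Big(\sum_{p\in S}y_p\Big),
\]
where $V_{L,S}$ consists of the rows of $V_L$ indexed by $S$. None of these minors is zero. The largest of the sums $\sum_{p\in S}y_p$ is at least their average, so the smooth function
\[
\Psi(y)=\sum_{L\in\lines}\Big(\log\det G_L-\frac m{|\pts_L|}\sum_{p\in\pts_L}y_p\Big)
\]
is bounded below. Hence its gradient takes arbitrarily small values: at a minimum of $\Psi(y)+\epsilon\sqrt{1+|y|^2}$ we have $|\nabla\Psi|\leq\epsilon$. Put $a_p=\sum_L\Pi_L(p,p)$. Jacobi's formula gives $\partial(\log\det G_L)/\partial y_p=\Pi_L(p,p)$, and so
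\[
\frac{\partial\Psi}{\partial y_p}=a_p-\sum_{L\colon p\in\pts_L}\frac m{|\pts_L|}\geq a_p-\frac mr\,k_p.
\]
Since $m/r<1/2$, we can fix $y$ so that $a_p\leq k_p/2$ for every $p$.

Let $N$ be the matrix $\sum_L\Pi_L$ with its diagonal replaced by zeros. Two points lie on at most one line, so each entry of $N$ comes from at most one $\Pi_L$. Since the $\Pi_L$ are orthogonal projections,
\begin{equation}\label{rowBd}
\sum_{p'}|N(p,p')|^2\leq\sum_L\sum_{p'}|\Pi_L(p,p')|^2=\sum_L\Pi_L(p,p)=a_p.
\end{equation}

Let $U\subset\CC^\pts$ be the $H$--dimensional space of vectors $u=(e^{y_p/2}f(p))_{p\in\pts}$ with $\deg f\leq E$. The restriction of such a vector to $\pts_L$ lies in the column space of $V_L(y)$. So $(\Pi_Lu)(p)=u(p)$ for $p\in\pts_L$, and summing over $L$ gives
\[
(Nu)(p)=(k_p-a_p)u(p).
\]
The matrix $M(p,p')=N(p,p')/(k_p-a_p)$ therefore fixes every vector of $U$. Computing its Hilbert--Schmidt norm in an orthonormal basis that extends one of $U$, and using \eqref{rowBd}, we get
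\[
H\leq\sum_{p,p'}|M(p,p')|^2\leq\sum_p\frac{4a_p}{k_p^2}.
\]
The first bound now follows from $a_p\leq k_p/2$, and the second from $\sum_pa_p=m|\lines|$.
\end{proof}

\begin{corollary}\label{countCor}
Let $\inc$ be a $(k,r)$--rich configuration in $\CC^d$ with $r>4$, and let $0<\rho\leq r/4$. If no non-zero polynomial of degree at most $\rho$ vanishes on $\pts(\inc)$, then
\[
|\pts(\inc)|\geq\frac{k\rho^d}{2\,d!}\qquad\text{and}\qquad|\lines(\inc)|\geq\frac{k^2\rho^{d-1}}{4\,d!}.
\]
\end{corollary}
\begin{proof}
Apply Lemma \ref{rankLem} with $E=\lfloor\rho\rfloor$. Here $H=\binom{E+d}d\geq(E+1)^d/d!$ and $E+1>\rho$.
\end{proof}

Theorem \ref{flatThm} now follows by the tangent hyperplane argument used in \cite{DG,HS}.

\begin{proof}[Proof of Theorem \ref{flatThm}]
Write $\ell=|\lines_r(\pts)|$ and $k=r\ell/(2n)$. Since $\ell\leq n^2/2$, hypothesis \eqref{flatHyp} forces $r>8$. It also gives $n<k(r/8)^d/(2\,d!)$. By Lemma \ref{refine}(a), the incidences between $\pts$ and $\lines_r(\pts)$ include a $(k,r/2)$--rich configuration $\inc$. By Corollary \ref{countCor}, some non-zero polynomial $f$ of degree at most $r/8$ vanishes on $\pts(\inc)$. Take $f$ of least degree. Then $\nabla f(p)\neq0$ for some $p\in\pts(\inc)$. Every line of $\inc$ lies in $\BZ(f)$, so those through $p$ lie in the tangent hyperplane at $p$. This hyperplane contains at least $k(r-1)\geq r^2\ell/(4n)$ points of $\pts$.
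\end{proof}

\section{Proof of Lemma \ref{mainLem}, Step 2: Lowering the dimension}
In this section we assume the following lemma, which is proved in Section \ref{degSec}.

\begin{lemma}\label{degLem}
For each $d\geq 2$ there is $0<\gamma_d\leq1/4$ with this property. Let $\inc$ be a $(k,r)$--rich configuration in $\CC^d$ whose points lie on a hypersurface of degree at most $\gamma_dr$. Then $\inc$ contains a $(\gamma_dk,\gamma_dr)$--rich configuration whose points lie on a hypersurface of degree at most $d^d$.
\end{lemma}

One round of the descent is as follows.

\begin{lemma}\label{roundLem}
For all $d$ and $D$ there is $c>0$ with this property. Let $W\subset\CC^d$ be irreducible, of dimension $t\geq2$ and degree at most $D$. Let $\inc$ be a $(k,r)$--rich configuration with $\pts(\inc)\subset W$ and $k,r\geq1/c$. Then the lines of $\inc$ lie in $W$, and one of the following holds.
\begin{enumerate}
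\item[(A)] $\deg W\leq\delta_t$, $\ |\pts(\inc)|\geq ckr^t$, and $|\lines(\inc)|\geq ck^2r^{t-1}$.
\item[(B)] There are a polynomial $g$ of degree at most $1/c$, not identically zero on $W$, and a $(ck,cr)$--rich configuration $\inc'\subset\inc$ with $\pts(\inc')\subset\BZ(g)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We take $c$ small enough for each of the finitely many steps below. In particular $r>D$, so the lines of $\inc$ lie in $W$. Suppose that (B) fails.

Let $\pi\colon\CC^d\to\CC^t$ be a generic linear map. Suppose the points of $\pi(\inc)$ lay on a hypersurface of degree at most $\gamma_tr$. Lemma \ref{degLem} would then give a $(\gamma_tk,\gamma_tr)$--rich subset with points in $\BZ(Q)$, where $Q\neq0$ and $\deg Q\leq t^t$, and (B) would hold with $g=Q\circ\pi$. So Corollary \ref{countCor} applies to $\pi(\inc)$ with $\rho=\gamma_tr$. This gives the two lower bounds in (A).

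It remains to bound $\deg W$, and we may assume $t<d$. After a generic linear map to $\CC^{t+1}$ we may assume that $d=t+1$, since (B) for the image implies (B) for $W$. As $D\leq\gamma_{t+1}r$, Lemma \ref{degLem} gives a $(\gamma_{t+1}k,\gamma_{t+1}r)$--rich subset whose points lie on a hypersurface of degree at most $(t+1)^{t+1}$. Since (B) fails, this hypersurface contains $W$. This finishes the proof for $t\geq4$.

Now let $t\in\{2,3\}$ and suppose $\deg W>\delta_t$. We will derive (B). Write $W=\BZ(f)$ with $f$ irreducible. For $p\in W$, expand $f(p+u)=\sum_{i\geq1}f_i(p;u)$ with $f_i$ homogeneous of degree $i$ in $u$. Call $p$ \emph{exceptional} if $\nabla f(p)=0$ or if $f_2(p;\cdot)$ vanishes on the tangent space $\{f_1(p;\cdot)=0\}$. Some point $p_0\in W$ is not exceptional; otherwise $W$ would locally be the graph of a function with zero Hessian, and hence a hyperplane. The tangent vectors at $p_0$ are exactly the vectors $S\nabla f(p_0)$ with $S$ a skew-symmetric matrix. So for a suitable such $S$, the polynomial
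\[
g_0(x)=f_2(x;S\nabla f(x))
\]
is non-zero at $p_0$. It has degree at most $3D$ and vanishes at every exceptional point.

If $t=2$, a point on three lines of $W$ is exceptional, because a binary quadratic form with three distinct projective zeros vanishes. So (B) holds with $g=g_0$.

Let $t=3$. For non-exceptional $p$, the equations $f_1=f_2=0$ define a conic $\Gamma_p$ in the projective plane of tangent directions. The directions of the lines of $W$ through $p$ form a set $\Sigma_p\subset\Gamma_p$, defined by forms of degree at most $D$. Hence $\Sigma_p$ consists of some components of $\Gamma_p$ and at most $2D$ other points. By Lemma \ref{refine}(c), there is a $(k/6,r/6)$--rich configuration $\inc_1\subset\inc$ of one of three kinds.

\emph{All points of $\inc_1$ are exceptional.} Then (B) holds with $g=g_0$.

\emph{All points of $\inc_1$ are non-exceptional, with $\Gamma_p$ smooth.} As $k>2D$, they belong to the set $Y$ of non-exceptional $p\in W$ for which $\Gamma_p$ is smooth and $\Sigma_p=\Gamma_p$. By quantifier elimination, $Y$ is a Boolean combination of the zero sets of $O_D(1)$ polynomials of degree $O_D(1)$. Let $g$ be the product of those that are not identically zero on $W$. Then $W\setminus\BZ(g)$ is either contained in $Y$ or disjoint from it. A point of $Y$ lies on infinitely many lines of $W$ and on no two-flat of $W$, so Theorem \ref{SegreThm} excludes the first option. Thus $Y\subset\BZ(g)$, and (B) holds.

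\emph{All points of $\inc_1$ are non-exceptional, with $\Gamma_p$ a union of at most two lines.} At most two two-flats of $W$ pass through such a point $p$, and they contain all but at most $2D$ of the lines of $W$ through $p$. As $k/6\geq6D$, one of them, say $\Lambda_p$, contains at least a third of the lines paired with $p$ in $\inc_1$. Keep the pairs $(p,L)$ with $L\subset\Lambda_p$. Each line $L$ of $\inc_1$ lies in at most two two-flats of $W$, so we can choose $\Lambda_L$ to equal $\Lambda_p$ for at least half of the kept pairs containing $L$. Then $\Lambda_p=\Lambda_L$ for at least a sixth of the pairs in $\inc_1$. By Lemma \ref{refine}(b), these pairs include a connected $(k/72,r/72)$--rich configuration. It lies in a single two-flat, so (B) holds with $g$ linear.
\end{proof}

\begin{proof}[Proof of Lemma \ref{mainLem}]
Start with $W=\CC^d$ and apply Lemma \ref{roundLem}. If (A) holds, stop. If (B) holds, color each point of $\inc'$ by a component of $W\cap\BZ(g)$ containing it, and apply Lemma \ref{refine}(c). This gives a configuration on an irreducible variety of dimension $\dim W-1$, and we repeat.

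There are fewer than $d$ rounds. So at every stage the variety has degree $O_d(1)$ and the configuration is $(c'k,c'r)$--rich, where $c'>0$ depends only on $d$. If $k$ and $r$ are large in terms of $d$, Lemma \ref{roundLem} applies as long as the dimension is at least two. The dimension cannot reach one, since an irreducible curve would then contain two distinct lines. Hence (A) holds at some stage.
\end{proof}

\section{Proof of Lemma \ref{mainLem}, Step 3: Proof of Lemma \ref{degLem}}\label{degSec}
Throughout this section $\Delta=d^d$, and $X=(X_1,\ldots,X_d)$ is a tuple of indeterminates.

\subsection{Chains of lines}
In the next lemma one should think of $z$ as a general point of a proper subvariety of $\CC^d$, and of $\cT$ as a space of vector fields. The condition $\xi^2z=0$ says that $\xi$ moves $z$ along straight lines.

\begin{lemma}\label{chainLem}
Let $K$ be a field of characteristic zero, and let $\cT$ be a $K$--vector space of derivations of $K$ that is closed under commutators. Let $z\in K^d$, and suppose that $\{\eta z\colon\eta\in\cT\}$ is a proper subspace of $K^d$. Call $\xi\in\cT$ \emph{straight} if $\xi^2z=0$. Then there is $Q\in K[X]$ of degree at most $\Delta$, with one coefficient equal to $1$, such that $Q(z)=0$ and every straight derivation kills every coefficient of $Q$.
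\end{lemma}
\begin{proof}
We let derivations of $K$ act on polynomials through their coefficients. They are then derivations of $K[X]$ that do not raise degrees, and
\begin{equation}\label{chainRule}
\eta(Q(z))=(\eta Q)(z)+\nabla Q(z)\cdot\eta z.
\end{equation}
Let $\fm=\{Q\in K[X]\colon Q(z)=0\}$. For an ideal $\fa\subset K[X]$ and an integer $\mu\geq0$, put
\[
\fa\ord\mu=\{Q\colon\eta_1\cdots\eta_jQ\in\fa\ \text{for all}\ 0\leq j\leq\mu\ \text{and}\ \eta_1,\ldots,\eta_j\in\cT\}.
\]
This is an ideal, by the Leibniz rule.

\medskip\noindent\emph{Claim 1. The codimension of $\fm\ord\mu$ in $K[X]$ is at most $\binom{\mu+d-1}{d-1}$.}

Let $j\geq1$. For $Q\in\fm\ord{j-1}$, put $B_Q(\eta_1,\ldots,\eta_j)=(\eta_1\cdots\eta_jQ)(z)$. Exchanging two adjacent derivations changes their product by a product of $j-1$ elements of $\cT$, so $B_Q$ is symmetric. It is $K$--linear in $\eta_1$, and hence in each argument. It vanishes when $\eta_1z=0$, by \eqref{chainRule} applied to $\eta_2\cdots\eta_jQ\in\fm$. So $B_Q$ is a symmetric $j$--linear form on $\cT/\{\eta\colon\eta z=0\}$, a space of dimension at most $d-1$. The map $Q\mapsto B_Q$ is $K$--linear on $\fm\ord{j-1}$ by the Leibniz rule, and its kernel is $\fm\ord j$. Thus $\fm\ord{j-1}/\fm\ord j$ has dimension at most $\binom{j+d-2}{d-2}$. Since $\fm\ord0=\fm$ has codimension one, summing over $j$ proves the claim.

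\medskip\noindent\emph{Claim 2. If $\xi$ is straight, $\deg Q\leq\Delta$, and $Q\in\fm\ord{\mu+\Delta}$, then $\xi^iQ\in\fm\ord\mu$ for all $i\geq0$.}

Let $w=\xi z$, so that $\xi w=0$. Define $\lambda\colon K[X]\to K[s]$ by $\lambda R=R(z+sw)$. The chain rule gives
\[
\lambda(\xi R)=(\xi-\partial_s)\lambda R.
\]
So $\fl=\ker\lambda$ is a $\xi$--stable ideal contained in $\fm$. If $\lambda R\neq0$ and its term of lowest degree is $bs^e$, then the same identity gives $(\xi^eR)(z)=(-1)^ee!\,b\neq0$. Here $e\leq\deg R$. It follows that every $R\in\fm\ord\Delta$ of degree at most $\Delta$ lies in $\fl$. Taking $R=\eta_1\cdots\eta_jQ$ with $j\leq\mu$, we find that $Q\in\fl\ord\mu$. The ideal $\fl\ord\mu$ is $\xi$--stable, because $\fl$ is and
\[
\eta_1\cdots\eta_j\,\xi=\xi\,\eta_1\cdots\eta_j+\sum_{i=1}^j\eta_1\cdots[\eta_i,\xi]\cdots\eta_j.
\]
Since $\fl\ord\mu\subset\fm\ord\mu$, the claim follows.

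\medskip
Now put $\fp_0=\fm$. If $\fp_j$ fails to be $\xi$--stable for some straight $\xi$, choose such a $\xi$ and put $\fp_{j+1}=(\fp_j)_\xi$. By Lemma \ref{primeLem} this is a strictly decreasing chain of primes in $K[X]$. It therefore stops after at most $d$ steps, at a prime $\fp$ that is stable under all straight derivations. By Claim 2 and induction, $\fp_j$ contains every element of $\fm\ord{j\Delta}$ of degree at most $\Delta$. So $\fp$ contains every element of $\fm\ord{d\Delta}$ of degree at most $\Delta$. By Claim 1 there is a non-zero such element, since
\[
\binom{d\Delta+d-1}{d-1}\leq d^{d-1}\binom{\Delta+d-1}{d-1}<\frac{\Delta+d}d\binom{\Delta+d-1}{d-1}=\binom{\Delta+d}d.
\]
Among the non-zero elements of $\fp$ of degree at most $\Delta$, choose $Q$ with the fewest monomials, and scale it so that one coefficient is $1$. For straight $\xi$, the polynomial $\xi Q\in\fp$ has fewer monomials than $Q$, so it is zero. Finally $Q(z)=0$, since $\fp\subset\fm$.
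\end{proof}

Next we apply Lemma \ref{chainLem} to all families of lines at once. Fix $1\leq t<d$, and let $v=(v_1,\ldots,v_t)$ be new indeterminates. Whenever a ring $A$ has commuting derivations $D_1,\ldots,D_t$, we extend them to $A[v]$ by $D_iv_j=0$ and write
\[
\xi=v_1D_1+\cdots+v_tD_t.
\]

\begin{lemma}\label{fieldLem}
Let $F$ be a field of characteristic zero with commuting derivations $D_1,\ldots,D_t$, and let $z\in F^d$. Let $\fa\subset F[v]$ be the ideal generated by the coordinates of $\xi^mz$ for all $m\geq2$. Then there is $Q\in F[X]$ of degree at most $\Delta$, with one coefficient equal to $1$, such that $Q(z)=0$ and $\xi a\in\sqrt\fa$ for every coefficient $a$ of $Q$.
\end{lemma}
\begin{proof}
The $D_i$ extend uniquely to the algebraic closure $\overline F$. By uniqueness, the extensions commute with each other and with the automorphisms of $\overline F/F$. The ideal $\overline\fa=\fa\overline F[v]$ is $\xi$--stable, and it is proper because its generators vanish at $v=0$. By Lemma \ref{primeLem}, its minimal primes $\fq_1,\ldots,\fq_s$ are $\xi$--stable. So $\xi$ induces a derivation $\xi_j$ of the fraction field $K_j$ of $\overline F[v]/\fq_j$, and $\xi_j^2z=0$. Embed all the $K_j$ over $\overline F$ in one field $K$, and extend each $\xi_j$ to $K$.

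Let $\cT$ consist of the derivations of $K$ whose restriction to $\overline F$ has the form $\sum b_iD_i$ with $b_i\in K$. If $\eta$ and $\eta'$ restrict to $\sum b_iD_i$ and $\sum b_i'D_i$, then $[\eta,\eta']$ restricts to $\sum(\eta b_i'-\eta'b_i)D_i$. So $\cT$ is closed under commutators. The vectors $\eta z$ lie in the span of $D_1z,\ldots,D_tz$, and $t<d$. Let $Q$ be given by Lemma \ref{chainLem}.

Every derivation of $K$ that vanishes on $\overline F$ is straight, so the coefficients of $Q$ lie in $\overline F$. Each $\xi_j$ is straight, so each coefficient $a$ satisfies $\xi a\in\bigcap_j\fq_j=\sqrt{\overline\fa}$. The finitely many conjugates of $Q$ over $F$ share this property, vanish at $z$, and have a coefficient $1$ in the same position. Their average lies in $F[X]$. It is the required polynomial, since $\sqrt{\overline\fa}\cap F[v]=\sqrt\fa$.
\end{proof}

\subsection{Finitely many derivatives suffice}
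Let $\cR$ be the polynomial ring over $\QQ$ in the symbols $D^\beta z_i$, where $1\leq i\leq d$ and $\beta\in\ZZ_{\geq0}^t$. It has the obvious commuting derivations $D_1,\ldots,D_t$, and we write $z=(z_1,\ldots,z_d)$. A \emph{jet} is a ring homomorphism $\sigma\colon\cR\to\CC$; we apply it to polynomials over $\cR$ coefficient by coefficient. We use the following terms.
\begin{itemize}
\item A vector $w\in\CC^t$ is a \emph{line direction} of $\sigma$ if $\sigma(\xi^mz)$ vanishes at $v=w$ for all $m\geq2$.
\item An element $\Phi\in\cR$ \emph{cuts} $\sigma$ if $\sigma(\Phi)=0$ and $\sigma(D_i\Phi)\neq0$ for some $i$.
\item A \emph{candidate} is a pair $(Q,b)$, where $Q\in\cR[X]$ has degree at most $\Delta$ and $b$ is one of its coefficients. It \emph{fits} $\sigma$ if $\sigma(b)\neq0$, $\sigma(Q(z))=0$, and $\sigma(b\,\xi a-a\,\xi b)$ vanishes at every line direction of $\sigma$, for every coefficient $a$ of $Q$.
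\end{itemize}

\begin{lemma}\label{jetLem}
There are a finite set $\mathcal S\subset\cR$ and a finite set $\mathcal Q$ of candidates, depending only on $d$ and $t$, such that for every jet $\sigma$, some member of $\mathcal S$ cuts $\sigma$ or some member of $\mathcal Q$ fits $\sigma$.
\end{lemma}
\begin{proof}
Suppose not. Both $\cR$ and the set of candidates are countable. So there is a sequence of jets $\sigma_\nu$ such that each $\Phi\in\cR$ cuts only finitely many terms, and each candidate fits only finitely many terms. Passing to a diagonal subsequence, we may assume that for each $\Phi$, the value $\sigma_\nu(\Phi)$ is either zero for all large $\nu$ or non-zero for all large $\nu$. The elements of the first kind form a prime ideal $\fP$. It is stable under the $D_i$, since otherwise some element would cut $\sigma_\nu$ for all large $\nu$.

Apply Lemma \ref{fieldLem} to the fraction field $F$ of $\cR/\fP$ and the image of $z$. Multiply the resulting polynomial by a common denominator of its coefficients, and lift it to $\cR[X]$. We obtain a candidate $(Q,b)$ with $b\notin\fP$ and $Q(z)\in\fP$, where $b$ lifts the denominator. For each coefficient $a$, the image of $b\,\xi a-a\,\xi b$ in $F[v]$ is $b^2\xi(a/b)\in\sqrt\fa$. Clearing denominators again, we find $h\in\cR\setminus\fP$ and $e\geq1$ such that, for each $a$,
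\[
h\,(b\,\xi a-a\,\xi b)^e\in\big(\xi^mz_i\colon m\geq2,\ 1\leq i\leq d\big)+\fP\,\cR[v].
\]
These relations involve only finitely many elements of $\fP$. For large $\nu$, the jet $\sigma_\nu$ kills those elements and $Q(z)$, and it kills neither $b$ nor $h$. So $(Q,b)$ fits $\sigma_\nu$ for all large $\nu$, a contradiction.
\end{proof}

\subsection{Applying the jets to a configuration}
Say that a configuration has \emph{$j$ equations of degree $E$} if there are polynomials $f_1,\ldots,f_j$ of degree at most $E$ that vanish on its points and have linearly independent gradients at each of its points.

\begin{lemma}\label{incrementLem}
There is $A=A(d)\geq2$ with this property. Let $\inc$ be a $(k,r)$--rich configuration in $\CC^d$ with $j\geq1$ equations of degree $E$, where $r\geq AE$. Then $j<d$, and $\inc$ contains a $(k/A,r/A)$--rich configuration $\inc'$ for which one of the following holds.
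\begin{enumerate}
\item[(A.1)] The points of $\inc'$ lie on a hypersurface of degree at most $\Delta$.
\item[(B.1)] $\inc'$ has $j+1$ equations of degree $AE$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $r>E$, the equations $f_1,\ldots,f_j$ vanish on every line of $\inc$. Their gradients at a point annihilate the direction of a line through it, so $j<d$. Put $t=d-j$.

Choose generic linear coordinates $x_1,\ldots,x_d$. Then the Jacobian determinant $J$ of $f_1,\ldots,f_j$ with respect to $x_{t+1},\ldots,x_d$ is non-zero at every point of $\inc$. Wherever $J\neq0$, the functions $x_1,\ldots,x_t,f_1,\ldots,f_j$ are local coordinates. Let $\partial_1,\ldots,\partial_t$ be the first $t$ coordinate vector fields of this system. They commute, and they kill $f_1,\ldots,f_j$. By Cramer's rule, each $J\partial_i$ has polynomial coefficients of degree at most $dE$.

Let $\Phi\mapsto\widehat\Phi$ be the ring homomorphism $\cR\to\CC[x][1/J]$ that sends $D^\beta z_i$ to $\partial^\beta x_i$. It satisfies $\widehat{D_i\Phi}=\partial_i\widehat\Phi$. By the quotient rule, for each $\Phi\in\cR$ there is an integer $N$, depending only on $\Phi$ and $d$, such that
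\begin{equation}\label{degControl}
J^N\widehat\Phi\ \text{is a polynomial of degree}\ O_{\Phi,d}(E).
\end{equation}
Each point $p$ of $\inc$ defines a jet $\sigma_p(\Phi)=\widehat\Phi(p)$, and $\sigma_p(z)=p$. Using Lemma \ref{jetLem}, color $p$ by a member of $\mathcal S$ that cuts $\sigma_p$ or a member of $\mathcal Q$ that fits $\sigma_p$. Lemma \ref{refine}(c) gives a connected $(c_1k,c_1r)$--rich configuration $\inc'\subset\inc$ of one color, where $c_1>0$ depends only on $d$. We take $A\geq1/c_1$.

Suppose first that the color is $\Phi\in\mathcal S$. Put $f_{j+1}=J^N\widehat\Phi$, which has degree at most $AE$ if $A$ is large. At each point $p$ of $\inc'$ we have $f_{j+1}(p)=0$, and $\partial_if_{j+1}(p)=J(p)^N\sigma_p(D_i\Phi)\neq0$ for some $i$. Since $\partial_i$ kills $f_1,\ldots,f_j$, the $j+1$ gradients are independent at $p$. So (B.1) holds.

Suppose instead that the color is $(Q,b)\in\mathcal Q$. Let $L$ be a line of $\inc'$ with direction $u\in\CC^d$, and put $w=(u_1,\ldots,u_t)$ and $\partial_w=\sum w_i\partial_i$. At any point of $L\setminus\BZ(J)$, the vectors $u$ and $\partial_w$ act in the same way on $x_1,\ldots,x_t,f_1,\ldots,f_j$, so they are equal. Hence for $p\in L\setminus\BZ(J)$ and $G\in\CC[x][1/J]$,
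\begin{equation}\label{alongLine}
(\partial_wG)(p+su)=\frac d{ds}G(p+su)
\end{equation}
as rational functions of $s$. Iterating \eqref{alongLine} gives $(\partial_w^mx_i)(p)=0$ for all $i$ and all $m\geq2$. This says that $w$ is a line direction of $\sigma_p$ whenever $(p,L)\in\inc'$.

Let $a$ be a coefficient of $Q$. Since $(Q,b)$ fits these jets, the function
\[
\widehat b\,\partial_w\widehat a-\widehat a\,\partial_w\widehat b
\]
vanishes at $c_1r$ or more points of $L$. By \eqref{degControl}, applied to the elements $bD_ia-aD_ib$, its product with a power of $J$ is a polynomial of degree $O_d(E)$. This degree is less than $c_1r$ if $A$ is large, so the function vanishes identically on $L\setminus\BZ(J)$. By \eqref{alongLine}, the rational function $\widehat a/\widehat b$ is constant on $L$.

This holds for every line of $\inc'$. Moreover $\inc'$ is connected, and neither $J$ nor $\widehat b$ vanishes at any of its points. So the polynomial $Q_0=\sigma_p(Q)/\sigma_p(b)\in\CC[X]$ is the same for all $p\in\pts(\inc')$. It has a coefficient equal to $1$, its degree is at most $\Delta$, and $Q_0(p)=\sigma_p(Q(z))/\sigma_p(b)=0$ for each such $p$. So (A.1) holds.
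\end{proof}

\begin{proof}[Proof of Lemma \ref{degLem}]
Put $\gamma_d=A^{-2d}/4$. Let $f\neq0$ vanish on $\pts(\inc)$, with $E=\deg f\leq\gamma_dr$. We first find one equation with non-vanishing gradient. Choose polynomials $f=g_0,g_1,\ldots,g_E$, each a first partial derivative of the one before, with $g_E$ a non-zero constant. Define the \emph{index} of a point or a line to be the least $i$ for which $g_i$ does not vanish identically on it. If a line has index $i$, then so do all but at most $E\leq r/2$ of its points. So in at least half of the pairs of $\inc$, the point and the line have the same index. By Lemma \ref{refine}(b), these pairs include a connected $(k/4,r/4)$--rich configuration. All its points have the same index $i\geq1$. At each of them $g_{i-1}$ vanishes and $\nabla g_{i-1}$ does not. So this configuration has one equation of degree $E$.

Now apply Lemma \ref{incrementLem} repeatedly. After $m$ occurrences of (B.1), we have a $(\frac k{4A^m},\frac r{4A^m})$--rich configuration with $m+1$ equations of degree $A^mE$. By the choice of $\gamma_d$, it satisfies the hypothesis of Lemma \ref{incrementLem} whenever $m\leq d-1$. That lemma then gives $m+1<d$, so $m$ never reaches $d-1$. Hence (A.1) occurs in one of the first $d-1$ applications, and it provides the required configuration.
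\end{proof}

\begin{thebibliography}{99}

\bibitem{BDWY} B.~Barak, Z.~Dvir, A.~Wigderson, and A.~Yehudayoff. Rank bounds for design matrices with applications to combinatorial geometry and locally correctable codes. arXiv:1009.4375.

\bibitem{Barthe} F.~Barthe. On a reverse form of the Brascamp--Lieb inequality. \emph{Invent. Math.}, 134:335--361, 1998.

\bibitem{DGOS} Z.~Dvir, A.~Garg, R.~Oliveira, and J.~Solymosi. Rank bounds for design matrices with block entries and geometric applications. arXiv:1610.08923.

\bibitem{DG} Z.~Dvir and S.~Gopi. On the number of rich lines in truly high dimensional sets. In \emph{31st International Symposium on Computational Geometry}, LIPIcs 34, pages 584--598, 2015.

\bibitem{DSW} Z.~Dvir, S.~Saraf, and A.~Wigderson. Improved rank bounds for design matrices and a new proof of Kelly's theorem. arXiv:1211.0330.

\bibitem{EKL} L.~Ein, O.~K\"uchle, and R.~Lazarsfeld. Local positivity of ample line bundles. \emph{J. Differential Geom.}, 42:193--219, 1995.

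\bibitem{GK} L.~Guth and N.~H. Katz. On the Erd\H{o}s distinct distances problem in the plane. \emph{Ann. of Math.}, 181:155--190, 2015.

\bibitem{GZ} L.~Guth and J.~Zahl. Algebraic curves, rich points, and doubly-ruled surfaces. \emph{Amer. J. Math.}, 140:1187--1229, 2018.

\bibitem{HS} M.~Hablicsek and Z.~Scherr. On the number of rich lines in high dimensional real vector spaces. arXiv:1412.7025.

\bibitem{Harris} J.~Harris. \emph{Algebraic Geometry: A First Course}. Springer, 1992.

\bibitem{KL} M.~E. Kroeker and B.~Lund. Ordinary lines, point degrees, and matroid density. arXiv:2610.21415.

\bibitem{Lewko} M.~Lewko. A Szemer\'edi--Trotter theorem in arbitrary fields. arXiv:2609.27023.

\bibitem{Nadel} A.~M. Nadel. The boundedness of degree of Fano varieties with Picard number one. \emph{J. Amer. Math. Soc.}, 4:681--692, 1991.

\bibitem{PSTX} T.~Pham, C.-Y. Shen, D.~T. Tran, and B.~Xue. Quadratic distances in even dimensions over prime fields (also listed as: Distance conjectures via incidence theorems). arXiv:2610.01795.

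\bibitem{Rogora} E.~Rogora. Varieties with many lines. \emph{Manuscripta Math.}, 82:207--226, 1994.

\bibitem{SSS} M.~Sharir, A.~Sheffer, and N.~Solomon. Incidences with curves in $\RR^d$. arXiv:1512.08267.

\bibitem{SS} M.~Sharir and N.~Solomon. Incidences between points and lines in $\RR^4$. arXiv:1411.0777.

\bibitem{ShZ} A.~Sheffer and J.~Zahl. Distinct distances in the complex plane. arXiv:2006.08886.

\bibitem{SoZ} N.~Solomon and R.~Zhang. Highly incidental patterns on a quadratic hypersurface in $\RR^4$. arXiv:1601.01817.

\bibitem{TYZ} J.~Tidor, H.-H.~H. Yu, and D.~Zakharov. The Erd\H{o}s distinct distances problem in $\RR^3$. arXiv:2608.14454.

\bibitem{Toth} C.~D. T\'oth. The Szemer\'edi--Trotter theorem in the complex plane. \emph{Combinatorica}, 35:95--126, 2015.

\bibitem{Walsh} M.~N. Walsh. Concentration estimates for algebraic intersections. arXiv:1906.05843.

\bibitem{Zahl} J.~Zahl. A note on rich lines in truly high dimensional sets. arXiv:1503.01729.

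\bibitem{ZahlST} J.~Zahl. A Szemer\'edi--Trotter type theorem in $\RR^4$. \emph{Discrete Comput. Geom.}, 54:513--572, 2015.

\end{thebibliography}

\end{document}
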